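\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,url}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}

\title[Generic jets exclude Killing tensors]{A generic $(2d+2)$-jet of a metric excludes nontrivial integrals of degree $d$ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kruglikov and Matveev proved that a generic finite jet of an $n$-dimensional metric excludes nontrivial integrals of degree $d$ in momenta. Their bound for the order of the jet grows like $d^{2n-2}$, and they asked for a better one. We show that order $2d+2$ always suffices, which is the best bound independent of $n$. For $n\ge3$, order $2d+1$ suffices, and so does $d+O(d/\sqrt n+\sqrt d)$. For Riemannian metrics we also show that nonexistence is stable in the $C^0$-topology.
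\end{abstract}

\maketitle

\section{Introduction: definitions, results and motivation.}

Let $g$ be a metric of any signature on a connected open set $D\subset\R^n$, $n\ge2$, and let $H=\frac12g^{ij}(x)p_ip_j$ be its Hamiltonian. An \emph{integral of degree $d\ge1$}, or Killing tensor, is a function $F(x,p)$ that is a homogeneous polynomial of degree $d$ in $p$ and is constant along the geodesic flow. For differentiable $F$ this means
$$
\{H,F\}=H_p\cdot F_x-H_x\cdot F_p=0.
$$
The integral is \emph{trivial} if it is a constant multiple of $H^{d/2}$. For odd $d$ we read $H^{d/2}$ as $0$.

Kruglikov and Matveev \cite{KM} proved two nonexistence theorems. By the first, every $C^k$-metric, $k\ge 2$, is $C^k$-approximated by metrics that have a $C^2$-neighborhood in which no metric has a nontrivial integral of degree $d$. By the second, for some $N$ there is an open dense set of $N$-jets at a point such that no $C^N$-metric with one of these jets has such an integral near that point. Let $N_{\min}(n,d)$ be the least such $N$. They state the bound
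\begin{equation}\label{old}
N_{\min}(n,d)\le d+1+\frac1{d+1}\binom{n+d-1}{d}\binom{n+d}{d},
\end{equation}
and pose the problem of finding $N_{\min}$, or at least a much better bound. The right-hand side grows like $d^{2n-2}$ for fixed $n$ and like $n^{2d}$ for fixed $d$. Our main result replaces it by a bound linear in $d$.

\begin{theorem}\label{thm:1}
Put $N=2d+2$ if $n=2$, and
$$
N=\min\Bigl\{\,2d+1,\ \ d+1+\Bigl\lceil\sqrt{2d^2/n+6(d+1)}\,\Bigr\rceil\Bigr\}\qquad\text{if } n\ge3 .
$$
There is a nonzero polynomial $\Delta$ in the entries $g^{ij}$ and their derivatives of order at most $N$ with the following property. If $g$ is a $C^N$-metric on $D$ and $\Delta\neq0$ at one point, then $g$ has no nontrivial integral of degree $d$. In particular, $N_{\min}(n,d)\le N$.
\end{theorem}

For $(n,d)=(3,2)$, the first open case named in \cite{KM}, this lowers the bound from $23$ to $5$. For $(4,4)$ it lowers it from $495$ to $9$. It is recorded in \cite[\S1]{KM}, as a consequence of Bryant's answer \cite{Bryant}, that $N_{\min}(2,d)\ge2d+2$. We use this inequality only to conclude that Theorem \ref{thm:1} is sharp in the following sense.

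\begin{cor}\label{cor:1}
For every $d$ we have $\max_{n\ge2}N_{\min}(n,d)=2d+2$, and the maximum is attained only for $n=2$.
\end{cor}

The proof studies the \emph{truncated Killing equation} at the origin,
\begin{equation}\label{EN}
\{H,F\}=O(|x|^N).
\end{equation}
This is a finite linear system on the $N$-jet of $F$, and its coefficients depend only on the $N$-jet of $H$. The jets of trivial integrals are its \emph{trivial} solutions. Let $N_{\rm lin}(n,d)$ be the least $N\geq1$ for which, for a generic jet of $H$, there are no other solutions. This is the order at which direct prolongation of the Killing equation shows nonexistence. We determine it asymptotically.

\begin{theorem}\label{thm:2}
For $n\ge3$,
$$
\Bigl\lceil\frac{d+1}{n-1}\Bigr\rceil\ \le\ N_{\rm lin}(n,d)-d-1\ \le\ \Bigl\lceil\sqrt{2d^2/n+6(d+1)}\,\Bigr\rceil .
$$
In particular, $N_{\rm lin}(n,d)/d\to1$ when both $n$ and $d$ tend to infinity.
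\end{theorem}

In Riemannian signature, the stability in the first theorem of \cite{KM} needs no control of the derivatives of the metric.

\begin{theorem}\label{thm:3}
Let $g$ be a Riemannian $C^2$-metric on $D$. Suppose that some point has no connected neighborhood on which $g$ has a nontrivial integral of degree $d$. Then no Riemannian $C^2$-metric sufficiently $C^0$-close to $g$ has a nontrivial integral of degree $d$ on $D$.
\end{theorem}

Any $C^k$-metric is $C^k$-approximated by metrics that are smooth near a point and have $\Delta\ne0$ there. Hence Theorems \ref{thm:1} and \ref{thm:3} give:

\begin{cor}\label{cor:2}
For $k\ge2$, the Riemannian $C^k$-metrics on $D$ without nontrivial integrals of degree $d$ contain a set that is $C^k$-dense and $C^0$-open.
\end{cor}

Let us compare with earlier work. For $d=1$ the values $N_{\min}(2,1)=4$ and $N_{\min}(n,1)=3$, $n\ge3$, are given in \cite{KM}; see also \cite{BCS}. The value $N_{\min}(2,2)=6$ follows from \cite{Kr,BDE}. The equality $N_{\min}(2,d)=2d+2$ is announced in \cite{KM} without a proof of the upper bound, so for $n=2$ only the written proof is new. The first compatibility condition of the Killing equation is computed for $d\le3$ in \cite{HTY}. For $n\ge3$ and $d\ge2$ we know of no previous improvement of \eqref{old}. We do not find the exact value of $N_{\min}$ in this range; \S\ref{sec:5} says what remains open.

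For small $d$ we count parameters. For large $d$ there are too few parameters in the jet of the metric, and we perturb the flat Hamiltonian by terms with double poles along many hyperplanes. An integral that survives to first order must, up to a trivial one, vanish doubly on the lines contained in these hyperplanes. This leads to an interpolation problem. Several ingredients are borrowed. The first-order argument is Poincar\'e's method of a small parameter. The operator $W$ below is the planar Saint-Venant operator \cite{Sh}. The vanishing of a normal derivative along an inverse-square pole is analogous to the quasi-invariance of Chalykh and Veselov \cite{CV}. The interpolation uses Hirschowitz's Horace method \cite{Hi} and the planar case of \cite{AH}. The reconstruction of an integral from finitely many fibers in \S\ref{sec:4} comes from \cite{KM}.

In \S\ref{sec:2} we prove Theorem \ref{thm:1} for surfaces and for small degrees. In \S\ref{sec:3} we prove Theorem \ref{thm:2} and the remaining cases of Theorem \ref{thm:1}. Theorem \ref{thm:3} is proved in \S\ref{sec:4}.

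\section{Proof of Theorem \ref{thm:1} for surfaces and for small degrees.}\label{sec:2}

\subsection{Reduction to the truncated equation.}
We allow complex jets of $H$, always with $H(0,\cdot)$ nondegenerate. \emph{Generic} means lying in a nonempty Zariski open set. Generic conditions can be met by real data, and this takes care of all signatures at once.

Put $H_0=\frac12\sum p_i^2$ and $X=\{H_0,\cdot\}=p\cdot\partial_x$. Let $\cP_{k,e}$ be the space of complex polynomials homogeneous of degree $k$ in $x$ and of degree $e$ in $p$. The operators $X$ and $x\cdot\partial_p$ generate $\mathfrak{sl}_2$, so $X$ is injective on $\cP_{k,e}$ for $k>e$. Let $\cK_d$ be the kernel of $X$ on $\bigoplus_k\cP_{k,d}$, that is, the space of integrals of the flat metric. It is classical \cite{Th} that $\cK_d$ consists of the forms of degree $d$ in $p_i$ and $L_{ij}=x_ip_j-x_jp_i$, and that
\begin{equation}\label{dimK}
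\dim\cK_d=\frac1{d+1}\binom{n+d-1}{d}\binom{n+d}{d}.
\end{equation}

\begin{lemma}\label{lem:red}
Let $N\ge d+2$. Suppose that for a generic $N$-jet of $H$, every solution of \eqref{EN} has $F(0,\cdot)\in\C\,H(0,\cdot)^{d/2}$. Then the conclusion of Theorem \ref{thm:1} holds for this $N$.
\end{lemma}

\begin{proof}
Take $\Delta\not\equiv0$ vanishing on the exceptional jets. Let $F$ be an integral of a $C^N$-metric. Its coefficients $K_{i_1\dots i_d}$ are of class $C^{N-1}$ by \cite[\S2.3]{KM}. The Killing equation expresses $\partial_{(i_0}K_{i_1\dots i_d)}$ through $K$ and the Christoffel symbols, so these functions are $C^{N-1}$ as well. Since $X$ is injective on $\cP_{d+1,d}$, each derivative of $K$ of order $d+1$ is a constant linear combination of their derivatives of order $d$. Hence $K\in C^N$, and the $N$-jet of $F$ at each point solves \eqref{EN} centered at that point.

On a ball where $\Delta\ne0$ we therefore have $F=c(x)H^{d/2}$. For even $d$, the function $c$ is constant along non-null geodesics, hence constant. It remains to note that an integral vanishing over an open set $U$ vanishes on all of $D$. Indeed, at every point near $\overline U$ it is a polynomial that vanishes on the open set of momenta whose geodesics enter $U$, and $D$ is connected.
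\end{proof}

\subsection{A count of parameters.}
Put
\begin{equation}\label{am}
a_m=\binom{m+n-2}{m}\left[\binom n2-\frac{n(n-2)}{m+1}\right].
\end{equation}

\begin{proposition}\label{prop:count}
If $\ \sum_{m=d+1}^{N-1}(N-m)\,a_m\ge\dim\cK_d$, then the hypothesis of Lemma \ref{lem:red} holds.
\end{proposition}

\begin{proof}
After a complex linear change of coordinates, $H=H_0+h_1+\dots+h_N$ with $h_k\in\cP_{k,2}$. Let $J$ be the affine space of these jets. Write $F=F_0+\dots+F_N$ with $F_k\in\cP_{k,d}$. Then \eqref{EN} reads
$$
XF_k+\{h_k,F_0\}=\text{an expression in }h_1,\dots,h_{k-1},F_0,\dots,F_{k-1},\qquad k=1,\dots,N.
$$
Let $\rho_k(F_0)$ be the rank of the map $\cP_{k,2}\to\cP_{k-1,d+1}/X\cP_{k,d}$ given by $h\mapsto\{h,F_0\}$. Let $\rho_k$ be its minimum over $F_0\notin\C H_0^{d/2}$. When the lower terms are fixed, the solutions $(h_k,F_k)$ of the $k$-th equation form a set of dimension at most $\dim\cP_{k,2}+\dim\ker X|_{\cP_{k,d}}-\rho_k$. So the variety of pairs $(H,F)$ solving \eqref{EN} with $F_0\notin\C H_0^{d/2}$ has dimension at most
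$$
\dim J+\dim\cK_d-\textstyle\sum_{k=1}^N\rho_k .
$$
Its nonempty fibers over $J$ have positive dimension, since $F$ can be rescaled. If $\sum\rho_k\ge\dim\cK_d$, its image lies in a proper subvariety of $J$. It is therefore enough to prove
\begin{equation}\label{rho}
\rho_k\ge a_{d+1}+\dots+a_{k-1}.
\end{equation}

Since $\{h,H_0\}=-Xh$, the rank $\rho_k(F_0)$ is a function on the projective space of $\cP_{0,d}/\C H_0^{d/2}$. It is lower semicontinuous and $SO(n,\C)$-invariant. By Borel's fixed point theorem, its minimum is attained at a highest weight vector $F_0=H_0^j\lambda^{d-2j}$, where $2j<d$ and $\lambda(p)$ is an isotropic linear form. For this $F_0$,
$$
\{h,F_0\}\equiv(d-2j)\,G\,\{h,\lambda\}\pmod{X\cP_{k,d}},\qquad G=H_0^j\lambda^{d-2j-1},
$$
and $\{h,\lambda\}$ runs through $\cP_{k-1,2}$. The action $(x,p)\mapsto(Ax,Ap)$ of $GL(n,\C)$ commutes with $X$, and the orbit of the line $\C G$ has $\C p_n^{d-1}$ in its closure. By semicontinuity, $\rho_k$ is at least the dimension of $p_n^{d-1}\cP_{k-1,2}$ modulo the image of $X$.

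Write $X=X'+X''$, where $X''=p_n\partial_{x_n}$ and $X'$ acts in the other variables $(x',p')$. Let $\cP'_{m,i}$ be the analogue of $\cP_{m,i}$ in these variables. Decompose $\C[x',p']$ into irreducible $\mathfrak{sl}_2$-modules with bihomogeneous lowest weight vectors $v$. For $m\ge i$, exactly $\dim\cP'_{m,i}-\dim\cP'_{m+1,i-1}$ of these vectors have bidegree $(m,i)$, and each generates a Jordan block of $X'$ of size $m-i+1$. Likewise, $x_n^b$ generates a Jordan block of $X''$ of size $b+1$. The cokernel of $X$ on the tensor product of these two blocks is
$$
\C[X',X'']\big/\bigl(X'^{\,m-i+1},\,X''^{\,b+1},\,X'+X''\bigr).
$$
Thus $v\,x_n^{b-j}p_n^j$ is nonzero in the cokernel if $j\le\min(m-i,b)$.

Now take $i\le2$, $j=d+1-i$ and $d+1\le m\le k-1$. The elements $v\,x_n^{k-1-m}p_n^{j}$ belong to $p_n^{d-1}\cP_{k-1,2}$. They are nonzero in different summands of the cokernel. For fixed $m$ their number is
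$$
\sum_{i=0}^2\bigl(\dim\cP'_{m,i}-\dim\cP'_{m+1,i-1}\bigr)=\binom{n+1}2\binom{m+n-2}{m}-n\binom{m+n-1}{m+1}=a_m .
$$
This proves \eqref{rho}.
\end{proof}

\subsection{The cases covered by the count.}\label{sec:2.3}
\emph{Let $n=2$.} Here $a_m=1$. For $N=2d+2$ the sum in Proposition \ref{prop:count} is $\binom{d+2}2=\dim\cK_d$. This proves Theorem \ref{thm:1} for surfaces.

\emph{Let $n=3$ and $d\le16$.} Here $a_m=3m$. For $N=2d+1$ the sum is $d(d+1)(2d+1)$, while $\dim\cK_d=\frac1{12}(d+1)(d+2)^2(d+3)$. The required inequality is equivalent to $(d-1)(d^2-16d-12)\le0$, which holds.

\emph{Let $n\ge4$ and $d\le5$.} Take $N=2d+1$ again. By \eqref{am}, the sum is at least
$$
T(n)=\frac d{d+2}\binom n2\sum_{m=d+1}^{2d}w_m(n),\qquad w_m(n)=(2d+1-m)\binom{m+n-2}m .
$$
For $d=1,\dots,5$ we have $T(4)=12,105,414,1140,2550$, and $\dim\cK_d=10,50,175,490,1176$ for $n=4$. We proceed by induction on $n$. The ratio $w_m(n+1)/w_m(n)$ increases with $m$. So the sum over $m>d$ grows at least as fast as the full sum $\sum_{m=0}^{2d}w_m(n)=\binom{2d+n}{n}$, and
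$$
\frac{T(n+1)}{T(n)}\ge\frac{n+2d+1}{n-1}\ge\frac{(n+d)(n+d+1)}{n(n+1)} .
$$
The last inequality is equivalent to $2n(n+2d+1)\ge(n-1)d(d+1)$, which holds because $2(n+2d+1)\ge4d+10\ge d(d+1)$. The right-hand fraction is the growth factor of \eqref{dimK}. Hence $T(n)\ge\dim\cK_d$ for all $n\ge4$.

\section{Proof of Theorem \ref{thm:2}, and of Theorem \ref{thm:1} for large degrees.}\label{sec:3}

In this section $n\ge3$ and $e=d+1$. We identify momenta with velocities by the Euclidean metric. For an affine subspace $\Pi$, we write $\cK_d(\Pi)$ for its flat integrals, and $F|_\Pi$ for the restriction of $F$ to $T\Pi$.

\subsection{A perturbation with one pole.}
Let $\sigma$ be a plane through the origin, with affine coordinates $t=(t_1,t_2)$ and velocities $\pi=(\pi_1,\pi_2)$. For a function $G$ that is a form of degree $e$ in $p$, write $G|_\sigma=\sum_i G_i(t)\pi_1^i\pi_2^{e-i}$ and put
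$$
W_\sigma G=\sum_i(-\partial_{t_2})^i\,\partial_{t_1}^{\,e-i}G_i .
$$
An affine change of coordinates multiplies $W_\sigma$ by a nonzero constant, which is $1$ if the change is unimodular. Since $X$ restricts to $\pi\cdot\partial_t$, we have $W_\sigma\circ X=0$.

Let $\Pi=\{u=0\}$ be a real hyperplane, where $u=1-\xi\cdot x$. Choose Euclidean coordinates $(x',y)$ with $\Pi=\{y=0\}$, and let $(p',\eta)$ be the momenta. Then $X=X'+\eta\partial_y$. Decompose $F\in\cK_d$ by the degree in $(y,\eta)$:
$$
F=F^{(0)}+F^{(1)}+\cdots,\qquad F^{(k)}\in\cK_d,\qquad F^{(0)}=F|_\Pi .
$$
If $F^{(1)}=\alpha\eta+\beta y$, then $\beta=-X'\alpha$. Hence $F^{(1)}=0$ if and only if $\xi\cdot F_p=0$ on $T\Pi$. We then call $F$ \emph{symmetric along} $\Pi$. For such $F$ and any $G$,
\begin{equation}\label{restr}
\{G,F\}|_\Pi=\{G|_\Pi,F|_\Pi\}.
\end{equation}

\begin{lemma}\label{lem:pole}
Let $0\ne\ell\in\cK_1(\Pi)$, extended to be independent of $(y,\eta)$. Put $h=\ell^2/u^2$, and let $F\in\cK_d$.

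{\rm(i)} On each plane $\sigma$ we have $W_\sigma\{h,F\}=A/u^{e+3}$ with an affine function $A$.

{\rm(ii)} If $W_\sigma\{h,F\}=0$ for a nonempty open set of real planes, then $F$ is symmetric along $\Pi$ and $\{\ell,F|_\Pi\}=0$.
\end{lemma}

\begin{proof}
(i) For $Q\in\cK_e$, the restriction $Q|_\sigma$ is a form $q(\pi_1,\pi_2,L)$ of degree $e$, where $L=t_1\pi_2-t_2\pi_1$. We claim that for $w=w_0+w_1t_1+w_2t_2$,
\begin{equation}\label{wave}
W_\sigma\bigl(Q/w^2\bigr)=(e+1)!\;q(w_2,-w_1,w_0)\,/\,w^{e+2}.
\end{equation}
The number $q(w_2,-w_1,w_0)$ is the value of $Q$ at any point of the line $w=0$ with velocity $(w_2,-w_1)$. So both sides are invariant under unimodular affine changes, and we may take $w=t_1$. Write $q=c\pi_2^e+\pi_1q'+Lq''$. The last two terms contribute nothing, because
$$
\pi_1q'/t_1^2=-X(q'/t_1),\qquad Lq''/t_1^2=X(t_2q''/t_1).
$$
The first term gives \eqref{wave}.

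Differentiating \eqref{wave} in $w_0,w_1,w_2$ shows that $W_\sigma(BQ/w^3)$ is an affine function divided by $w^{e+3}$, for every affine $B$. Now
$$
u^3\{h,F\}=2u\,\ell\{\ell,F\}-2\ell^2\,\xi\cdot F_p .
$$
By the chain rule, $\xi\cdot F_p$ is a combination of elements of $\cK_{d-1}$ with affine coefficients. So $u^3\{h,F\}$ is a sum of terms $BQ$, and (i) follows.

(ii) Up to a constant factor,
$$
\{h,F\}=\ell\{\ell,F\}/y^2+\ell^2F_\eta/y^3 .
$$
On a plane $\sigma$ that meets $\Pi$, use coordinates with $t_1=y$, so that $\pi_1=\eta$. For a term $G=y^i\eta^jG'(x',p')$ we have $W_\sigma G=O(y^{i+j-e})$ as $y\to0$. If $j=0$ and $i<0$, the coefficient of $y^{i-e}$ is a nonzero multiple of $G'$ evaluated on the tangent vectors of the line $\sigma\cap\Pi$. As $\sigma$ varies, these lines fill an open set of lines in $\Pi$.

The terms of $\{h,F\}$ have degree at least $-3$ in $(y,\eta)$, and the part of degree $-3$ is $\ell^2F^{(1)}_\eta/y^3$. Hence $F^{(1)}_\eta=0$, and $F$ is symmetric along $\Pi$. The part of degree $-2$ is
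$$
\ell\{\ell,F^{(0)}\}/y^2+\ell^2F^{(2)}_\eta/y^3 .
$$
Write $F^{(2)}=\alpha\eta^2+\beta y\eta+\gamma y^2$. From $XF^{(2)}=0$ we get $\beta=-X'\alpha$. So the second summand equals $-X(\ell^2\alpha/y^2)$ and is killed by $W_\sigma$. The first summand then gives $\{\ell,F^{(0)}\}=0$.
\end{proof}

\subsection{An interpolation problem.}

\begin{lemma}\label{lem:int}
There is an integer $r\ge d+1$ with
\begin{equation}\label{r}
r=d+1\quad\text{if } d<2n,\qquad\qquad 3r\le d^2/n+3(d+1)-2n\quad\text{if } d\ge2n,
\end{equation}
and with the following property. If $F\in\cK_d$ satisfies $F^{(0)}=F^{(1)}=0$ along each of $r$ generic hyperplanes, then $F=0$.
\end{lemma}

\begin{proof}
The functions $p_i,L_{ij}$ are the Pl\"ucker coordinates of the vectors $P=(1,x)$ and $Q=(0,p)$ in $\C^{n+1}$. So $F$ extends to an $SL_2$-invariant polynomial $\hat F(P,Q)$ of bidegree $(d,d)$. An affine hyperplane gives a linear hyperplane $E\subset\C^{n+1}$. We say that a polynomial \emph{vanishes at} $E$ if it vanishes on $E\times E$, and \emph{vanishes doubly} if its differential also does. The $GL_2$-orbits of the pairs $(P,Q)$ above fill a dense open set, so $F^{(0)}=F^{(1)}=0$ implies that $\hat F$ vanishes doubly at $E$.

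Identify $\C^{n+1}$ with the polynomials of degree at most $n$ in a variable $z$. Call the hyperplanes $E_t=\{P:P(t)=0\}$, $t\in\C$, \emph{special}. Let $\mathcal A(d,k,r)$ be the following assertion: given any $k$ distinct special hyperplanes and then $r$ generic ones, a polynomial of bidegree $(d,d)$ that vanishes at the former and vanishes doubly at the latter is zero. It is true for $d<0$. We claim that
\begin{equation}\label{horace}
k+2k'\ge2d+1\ \text{ and }\ \mathcal A(d-n,k',r-k')\quad\Longrightarrow\quad\mathcal A(d,k,r).
\end{equation}

The absence of nonzero solutions is a Zariski open condition on the $r$ hyperplanes. We may therefore take $k'$ of them to be new special hyperplanes, and the others generic. For $P_1,Q_1$ of degree at most $n-1$, the polynomial
$$
t\mapsto\hat F\bigl((z-t)P_1,\,(z-t)Q_1\bigr)
$$
has degree at most $2d$. It has $k+2k'$ roots counted with multiplicity, so it is zero. Thus $\hat F$ vanishes on all pairs with a common root. The resultant $\operatorname{Res}(P,Q)$ is irreducible of bidegree $(n,n)$, so $\hat F=\operatorname{Res}\cdot\hat F_1$ with $\hat F_1$ of bidegree $(d-n,d-n)$.

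A generic pair in $E_t\times E_t$ has exactly one common root, which is simple, and there the differential of $\operatorname{Res}$ is nonzero. Hence $\hat F_1$ vanishes at the $k'$ new special hyperplanes. The resultant does not vanish at a generic hyperplane, so $\hat F_1$ vanishes doubly at the other $r-k'$. Therefore $\hat F_1=0$, which proves \eqref{horace}.

Put $d_i=d-in$ and $j=\lfloor d/n\rfloor$. By \eqref{horace}, $\mathcal A(d,0,r)$ holds for $r=k_0+\dots+k_j$ whenever
$$
k_{i-1}+2k_i\ge2d_i+1\qquad(0\le i\le j,\quad k_{-1}=0).
$$
Take $k_0=d+1$. If $n\le d<2n$, take $k_1=0$. If $d\ge2n$, take $k_i=\lceil(2d_i+1)/3\rceil$ for $i\ge2$, and $k_1=k_2$. The inequalities with $i\ge2$ hold since $k_{i-1}\ge k_i$. The one with $i=1$ follows from
$$
d+1+\tfrac23(2d_2+1)-(2d_1+1)=\tfrac13(d-2n+2)>0 .
$$
Finally, $3k_i\le2d_i+3$ for $i\ge2$ and $3k_1\le2d_1+3-2n$, while
$$
\sum_{i=1}^j(2d_i+3)=j(2d-nj-n+3)\le j(2d-nj)\le d^2/n .
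$$
This gives \eqref{r}.
\end{proof}

\begin{lemma}\label{lem:triv}
Let $\Pi_1,\dots,\Pi_r$ be generic real hyperplanes, with $r$ as in Lemma \ref{lem:int}. There are nonzero $\ell_a\in\cK_1(\Pi_a)$ with the following property. If $F\in\cK_d$ is symmetric along each $\Pi_a$ and $\{\ell_a,F|_{\Pi_a}\}=0$ for all $a$, then $F$ is trivial.
\end{lemma}

\begin{proof}
Put $\Pi_{ab}=\Pi_a\cap\Pi_b$. On $T\Pi_{ab}$, the $p$-derivatives of $F$ vanish in both normal directions. So $F|_{\Pi_a}$ is symmetric along $\Pi_{ab}$ inside $\Pi_a$. We shall choose the $\ell_a$ so that each $F|_{\Pi_a}$ is forced to be trivial. This suffices: the constants agree on the intersections, so for some $c$ the integral $F-cH_0^{d/2}$ satisfies the hypothesis of Lemma \ref{lem:int}.

\emph{Let $n=3$.} Take for $\ell_a$ the angular momentum of the plane $\Pi_a$ about a point whose distances $t_b$ to the $r-1$ lines $\Pi_{ab}$ are positive and distinct. The rotation invariant integral $F|_{\Pi_a}$ is a polynomial in $\ell_a$ and $|p|^2$. On unit vectors it equals $f(\ell_a)$, with $\deg f\le d$. Symmetry along $\Pi_{ab}$ gives $f'(\pm t_b)=0$. These are at least $2d$ roots, so $f$ is constant.

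\emph{Let $n\ge4$.} We require for all $a\ne b$:
\begin{itemize}
\item[(a)] an element of $\cK_d(\Pi_{ab})$ commuting with the restrictions of $\ell_a$ and $\ell_b$ is trivial;
\item[(b)] an element of $\cK_d(\Pi_a)$ commuting with $\ell_a$ and vanishing on $T\Pi_{ab}$ is zero.
\end{itemize}
Then $F|_{\Pi_{ab}}$ is trivial by \eqref{restr} and (a). Subtracting the corresponding trivial integral and applying (b), we see that $F|_{\Pi_a}$ is trivial. Both conditions are Zariski open in $(\ell_1,\dots,\ell_r)$, and the restriction $\cK_1(\Pi_a)\to\cK_1(\Pi_{ab})$ is onto. So it remains to give one example for each.

For (a), work in dimension $m=n-2\ge2$. Let $\ell=\sum\lambda_iL_{2i-1,2i}$ with rationally independent $\lambda_i$. Let $\ell'$ be the sum of $p_m$ and of one root vector for each root of $\mathfrak{so}(m,\C)$. An integral commuting with $\ell$ has weight zero for the maximal torus. If it also commutes with $\ell'$, it commutes with each weight component of $\ell'$. The weights occurring in $p_m$ are not roots, so it commutes with $\mathfrak{so}(m,\C)$ and with $p_m$. It is then invariant under all Euclidean motions, hence trivial.

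For (b), use Euclidean coordinates on $\Pi_a$ in which $\Pi_{ab}=\{x_1=x_3\}$, and let $\ell=L_{12}+p_3$. The two summands commute, and they act on $\cK_d(\Pi_a)$ semisimply and nilpotently, respectively. So an integral commuting with $\ell$ commutes with both. Every real $(x,p)$ with $p_1^2+p_2^2>p_3^2$ can be moved into $T\Pi_{ab}$ by a rotation in the $(x_1,x_2)$-plane followed by a translation along $x_3$. Thus the integral vanishes on an open set.
\end{proof}

\subsection{Separating the poles.}
We use the planar case of the Alexander--Hirschowitz theorem \cite{AH}. Suppose that
\begin{equation}\label{rs}
3r\le\binom{s+1}2,\qquad (r,s)\ne(2,3),\ (5,5).
\end{equation}
Then the values and the first partial derivatives at $r$ generic points of $\C^2$ are $3r$ linearly independent functionals on the polynomials of degree at most $s-1$.

\begin{proposition}\label{prop:main}
Let $r$ be as in Lemma \ref{lem:int}, let $s$ satisfy \eqref{rs}, and put $N=d+1+s$. Then for a generic $N$-jet of $H$, equation \eqref{EN} has only trivial solutions.
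\end{proposition}

\begin{proof}
The trivial solutions form a space of constant dimension, so the property is Zariski open and one example suffices. Choose generic real hyperplanes $\Pi_a=\{u_a=0\}$, where $u_a=1-\xi_a\cdot x$, and choose $\ell_a$ as in Lemma \ref{lem:triv}. Put
$$
H=H_0+\varepsilon h,\qquad h=\sum_{a=1}^rh_a,\qquad h_a=\ell_a^2/u_a^2 .
$$
The operator of \eqref{EN} is $X+\varepsilon\{h,\cdot\}$, acting between spaces of jets. For small $\varepsilon\ne0$ its rank is at least the rank of $X$ plus the rank of the induced map $\{h,\cdot\}:\ker X\to\operatorname{coker}X$. As $\ker X=\cK_d$, it is enough to show that $F\in\cK_d$ is trivial whenever
$$
\{h,F\}=Xf+O(|x|^N)\qquad\text{for some } f .
$$

Apply $W_\sigma$, with linear coordinates $t$ on $\sigma$. This operator has order $e$, so Lemma \ref{lem:pole}(i) gives
\begin{equation}\label{sum}
\sum_{a=1}^r A_a/u_a^{e+3}=O(|t|^s).
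\end{equation}
On $\sigma$ we have $u_a=1-\zeta_a\cdot t$, where $\zeta_a=\xi_a|_\sigma\in\R^2$. Since the $\xi_a$ are generic, there is a nonempty open set of planes for which the points $\zeta_a$ have the independence property stated above. Take $\sigma$ in this set.

The functions $u_a,t_1,t_2$ form a basis of the affine functions on $\sigma$. Hence
$$
A_a/u_a^{e+3}=\delta_a\bigl[(1-\zeta\cdot t)^{-e-2}\bigr],
$$
where $\delta_a$ is a linear combination of the value and the two first derivatives in $\zeta$ at $\zeta_a$. The coefficient of $t^\nu$ in $(1-\zeta\cdot t)^{-e-2}$ is a nonzero multiple of $\zeta^\nu$. So \eqref{sum} says that $\sum_a\delta_a$ kills all polynomials of degree at most $s-1$. By independence, every $\delta_a$ is zero.

Thus $W_\sigma\{h_a,F\}=0$ for each $a$ separately and for an open set of planes. Lemmas \ref{lem:pole}(ii) and \ref{lem:triv} show that $F$ is trivial.
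\end{proof}

\subsection{End of the proofs.}
Put $s=\bigl\lceil\sqrt{2d^2/n+6(d+1)}\,\bigr\rceil$. By \eqref{r} we have $6r\le s^2$, so $3r<\binom{s+1}2$. Both exceptions in \eqref{rs} are cases of equality, so Proposition \ref{prop:main} applies. This gives the upper bound in Theorem \ref{thm:2}. With Lemma \ref{lem:red}, it also gives the second term of the minimum in Theorem \ref{thm:1}.

For the term $2d+1$, by \S\ref{sec:2.3} we may assume that $d\ge6$, and that $d\ge17$ if $n=3$. Take $s=d$, which avoids the exceptions. We need $6r\le d(d+1)$. For $d<2n$ this is just $d\ge6$. For $d\ge2n$, \eqref{r} gives
$$
d(d+1)-6r\ge(1-2/n)\,d^2-5d-6+4n .
$$
For $n=3$ the right-hand side is $d^2/3-5d+6>0$. For $n\ge4$ we have $d\ge8$, and it is at least $d^2/2-5d+10>0$. Theorem \ref{thm:1} is proved.

Finally, \eqref{EN} has $\binom{N+n}n\binom{d+n-1}{n-1}$ unknowns and $\binom{N+n-1}n\binom{d+n}{n-1}$ equations. The difference is
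$$
\frac1n\binom{N+n-1}{n-1}\cdot\frac1{d+1}\binom{d+n-1}{n-1}\cdot\bigl(n(d+1)-(n-1)N\bigr).
$$
For $n\ge3$ and $1\le N<n(d+1)/(n-1)$, this exceeds $1$. Then every jet of $H$ admits a nontrivial solution, which is the lower bound in Theorem \ref{thm:2}. \qed

\section{Proof of Theorem \ref{thm:3}.}\label{sec:4}

Let $x$ be the point in the hypothesis. Suppose that $g_k\to g$ uniformly and that each $g_k$, with Hamiltonian $H_k$, has a nontrivial integral $F_k$ of degree $d$. Geodesics of $g_k$ need not converge in direction, so we work with the distance functions $\phi_k$ and $\phi$ of $g_k$ and $g$.

Take a small $g$-convex ball $B$ around $x$. On $B\times B$, the function $\phi$ is $C^1$ off the diagonal, and the Lipschitz functions $\phi_k$ converge to it uniformly. For large $k$, any two points of $B$ are joined by a minimizing $g_k$-geodesic in $D$. If $\phi_k$ is differentiable at $(y,z)$, then $d_y\phi_k$ and $-d_z\phi_k$ are the unit momenta at the ends of such a geodesic from $z$ to $y$. Hence
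\begin{equation}\label{ends}
F_k(y,d_y\phi_k)=F_k(z,-d_z\phi_k).
\end{equation}
The bounded sequence $d\phi_k$ converges weakly to $d\phi$ in $L^2(B\times B)$. The norms converge too, because the partial differentials have length $1$ for $g_k$ and $g$, respectively. So the convergence is strong. Passing to a subsequence, we may assume that $d\phi_k\to d\phi$ almost everywhere.

By Fubini's theorem, for a dense set of points $z$ this convergence holds at $(y,z)$ for almost all $y$. Choose a set $Z$ of $\binom{n+d-1}d$ such points, different from $x$, so that the covectors $d_y\phi(x,z)$, $z\in Z$, are \emph{decisive}: a form of degree $d$ is determined by its values on them. They remain decisive when $x$ is replaced by any point of a smaller convex ball $U\ni x$ disjoint from $Z$. Thus, for almost every $y\in U$, the covectors $d_y\phi_k(y,z)$, $z\in Z$, are decisive for all large $k$.

Consider the finite-dimensional vectors $\alpha_k=(F_k(z,\cdot))_{z\in Z}$ and $\tau_k=(H_k^{d/2}(z,\cdot))_{z\in Z}$, with $\tau_k\to\tau$. Subtracting a trivial integral from $F_k$, we arrange that $\alpha_k\perp\tau_k$ for a fixed inner product.

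We claim that $\alpha_k\ne0$ for large $k$. Otherwise, by \eqref{ends}, some $F_k$ vanishes over a set of positive measure. At every point near a density point of this set, the polynomial $F_k$ then vanishes on a set of momenta of positive measure. So $F_k$ vanishes over an open set, and hence identically, as in Lemma \ref{lem:red}. This is a contradiction.

We may therefore normalize $|\alpha_k|=1$ and assume that $\alpha_k\to\alpha$, where $\alpha\ne0$ and $\alpha\perp\tau$. Define a continuous family of forms $F(y,\cdot)$, $y\in U$, by the invertible linear system
\begin{equation}\label{lim}
F\bigl(y,d_y\phi(y,z)\bigr)=\alpha_z\bigl(-d_z\phi(y,z)\bigr),\qquad z\in Z .
\end{equation}
By \eqref{ends}, $F_k(y,\cdot)\to F(y,\cdot)$ for almost all $y\in U$. Passing to the limit in \eqref{ends} gives $F(y,d_y\phi)=F(z,-d_z\phi)$ for almost all $(y,z)\in U\times U$. By continuity this holds for all $y\ne z$, so $F$ is an integral of $g$ on $U$.

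By hypothesis, $F=cH^{d/2}$. As $y$ runs through $U$, the covector $-d_z\phi(y,z)$ runs through an open subset of the unit sphere at $z$. So \eqref{lim} gives $\alpha=c\tau$, which contradicts $0\ne\alpha\perp\tau$. \qed

\section{Conclusion: the exact order of the obstruction.}\label{sec:5}

The number of equations in \eqref{EN} first reaches the number of unknowns at
$$
N_*=\bigl\lceil n(d+1)/(n-1)\bigr\rceil .
$$
It is natural to ask whether $N_{\min}\le N_*$ for all $n$ and $d$. Theorem \ref{thm:1} gives this for $n=2$, for $d=1$, and for $(n,d)=(3,2)$. Proposition \ref{prop:count} with $N=4$ gives it also for $d=2$ and $n\ge5$, since then
$$
a_3=\frac{n^2}4\binom{n+1}3\ge\frac{n(n+1)^2(n+2)}{12}=\dim\cK_2 .
$$
We have not proved it in general. For large $d$, our bound exceeds $d$ by about $d\sqrt{2/n}$, whereas $N_*$ exceeds it by about $d/(n-1)$. One source of loss is that \S\ref{sec:3} separates the poles on a single plane at a time.

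The lower bound in Theorem \ref{thm:2} concerns $N_{\rm lin}$ and not $N_{\min}$. For $n\ge3$ and $d\ge2$, the Killing equation is overdetermined even as a system on the pair $(g,F)$ modulo diffeomorphisms. A solution of \eqref{EN} therefore need not extend to a metric with an integral. We do not know whether $N_{\min}(3,2)=5$, or even whether $N_{\min}(n,d)$ is unbounded in $d$ for fixed $n\ge3$. We also do not know whether Theorem \ref{thm:3} holds in indefinite signature.

\end{document}
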